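\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\fa}{\forall}
\newcommand{\ex}{\exists}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\Lra}{\Leftrightarrow}
\newcommand{\Tab}{\mathrm{Tab}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Bit}{\mathrm{Bit}}
\newcommand{\Cube}{\mathrm{Cube}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Ft}{\mathbb{F}_2}
\renewcommand{\vec}[1]{\overline{#1}}

\begin{document}

\title{Skolem Symbols without Equality:\\ the cost of elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine by how much Skolem symbols can shorten proofs with cuts in predicate logic without built-in equality. The symbols introduced by skolemizing a proposition can be eliminated at an exponential cost, and this cost is unavoidable, even for one unary symbol. This settles Pudl\'ak's problem for this logic. When Skolem axioms are nested, the cost is doubly exponential, and this is again optimal. The upper bounds extend to Binding logic, and they give an elementary bound for the second $\varepsilon$-theorem without $\varepsilon$-equality.
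\end{abstract}

Once a proposition $\fa x~\ex y~A$ has been proved, it is convenient to name the witness, with a function symbol $f$ and the axiom $\fa x~(f(x)/y)A$. Hilbert's binder $\varepsilon$ names all witnesses at once. Skolem's theorem and the second $\varepsilon$-theorem \cite{HB} say that these names can be removed from a proof whose conclusion does not mention them. The usual syntactic proofs (see also \cite{DW}) begin by eliminating cuts or by computing a Herbrand disjunction. No fixed tower of exponentials bounds the cost of this step \cite{Statman,Orevkov,MZ}.

Pudl\'ak asked whether removing the names is really so expensive: can a Skolem axiom give a superexponential speed-up, in number of symbols, over predicate calculus \cite[Problem 22]{CK}? Avigad \cite{Avigad} showed that the cost is polynomial in theories that can code finite functions. Baaz, Hetzl and Weller \cite{BHW} gave exponential upper and lower bounds for cut-free proofs. Komara \cite{Komara} obtained a linear bound in a calculus with Henkin constants, under a restriction on the cuts, and recorded the general problem as open, both with and without equality. For proofs with arbitrary cuts in logic without equality, we know of no published elementary upper bound, and of no published superpolynomial lower bound.

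We study this question in the setting of Dowek, Hardin and Kirchner \cite{DHK}, who leave the study of skolemization open. Their \emph{Binding logic} extends predicate logic with symbols that bind variables. It has no built-in equality. A theory may contain equality axioms for its own symbols, but a symbol for which no such axiom is stated is intensional. In particular, the axiom $x = y \Ra f(x) = f(y)$ is not added with a Skolem symbol $f$. Most of the difficulty is already present when there are no binders.

Our main result is that the symbols introduced by skolemization can be eliminated from a proof of size $n$, with arbitrary cuts, giving a proof of size $2^{O(n^2 \log n)}$ (Theorem \ref{flat}). Conversely, one unary symbol can force the size $2^{n^c}$, for some $c>0$ (Theorem \ref{lower}). The speed-up is therefore exponential and not superexponential, exponential meaning $2^{n^{\Theta(1)}}$ so that the statement does not depend on the calculus. When a Skolem axiom may use earlier Skolem symbols in an arbitrary way, the cost is $2^{2^{n^{\Theta(1)}}}$ (Theorems \ref{nested} and \ref{lower}). From this we get a Skolem theorem for Binding logic and a doubly exponential bound for the second $\varepsilon$-theorem (Theorems \ref{binding} and \ref{epsilon}).

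To eliminate $f$, it is natural to let quantifiers range over finite tables of values of $f$, as in Avigad's forcing argument. The difficulty is to bound these tables. If $f$ is a generic Skolem function \cite{Winkler}, a proposition can name $f(x)$ with a new variable, apply $f$ to this variable, and so on. Nested quantifiers then inspect very deep terms although no deep term is written. Intensionality allows us to stop this process. We replace the identity of two terms by a family of equivalence relations $\approx_w$, read ``interchangeable at position $w$'', where $w$ ranges over the positions used in the proof. Applying a function symbol shortens the position, so that tables stay small, and they can still be amalgamated.

For the lower bounds, we use a contradictory theory that describes a parity condition on a three-dimensional torus. It has local models, which are sound for all proofs with few variables. Skolem symbols break the symmetry of these models and lead to a short refutation.

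\section{Skolem axioms}

We use the classical sequent calculus with cut of \cite[Fig.~1]{DHK}, with $\neg$ and $\Lra$ as abbreviations. Outside Section \ref{binders}, function and predicate symbols bind no variable, so this is the usual calculus of predicate logic. We write $(t/x)A$ for substitution.

\begin{definition}[Size and positions]
The \emph{size} of a proof is its number of symbol occurrences, the witnesses of quantifier rules included. A variable counts as one symbol. The set of \emph{positions} of a term is defined by
$$\Pos(x) = \{\epsilon\} \qquad \Pos(h(t_1,\ldots,t_k)) = \{\epsilon\} \cup \bigcup_j \{jw \mid w \in \Pos(t_j)\}$$
where $\epsilon$ is the empty sequence. The \emph{depth} of a term is the greatest length of its positions.
\end{definition}

We describe proofs as lists of lemmas. If each of $N$ propositions is derived from the universal closures of earlier ones by a proof of size at most $M$, then cutting them in order gives a proof of size polynomial in $N$ and $M$. This does not increase the depth of terms.

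\begin{definition}[Skolem sequence]
A \emph{Skolem sequence} is a list of distinct function symbols $f_1,\ldots,f_m$, called \emph{Skolem symbols}, together with closed propositions
$$\sigma_i \;=\; \fa \vec{x}~((\ex y~A_i) \Ra (f_i(\vec{x})/y)A_i)$$
where $\vec{x} = x_1,\ldots,x_{k_i}$, $k_i$ is the arity of $f_i$, and $f_i,\ldots,f_m$ do not occur in $A_i$.

The sequence is \emph{flat} if every occurrence of a symbol $f_j$ in $A_i$ is the head of the term $f_j(x_1,\ldots,x_{k_j})$, whose arguments are the first $k_j \leq k_i$ variables of $\vec{x}$. The other symbols are called \emph{ordinary}, and an expression or proof that contains no Skolem symbol is \emph{Skolem-free}.
\end{definition}

\begin{example}
A sequence with one symbol is flat. If $\fa \vec{x}~\ex y~A_1$ is a hypothesis, or has a fixed proof, then $\sigma_1$ yields $\fa \vec{x}~(f_1(\vec{x})/y)A_1$. This is the situation of Pudl\'ak's problem.
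\end{example}

\begin{example}
\label{structural}
Let $F$ be a closed proposition in negation normal form. Its structural Skolem form $sk(F)$ is obtained by repeatedly replacing an outermost subformula $\ex y~A$ by $(f(\vec{x})/y)A$, where $f$ is new and $\vec{x}$ lists, in order, the universal variables above this subformula. The corresponding Skolem sequence is flat. The sequent $\sigma_1,\ldots,\sigma_m,F \vdash sk(F)$ has a proof of size polynomial in that of $F$, with one monotonicity argument for each replacement.
\end{example}

\section{Tables}

Until the end of the proof of Theorem \ref{flat}, we fix a flat Skolem sequence, a Skolem-free sequent $\Gamma \vdash \Delta$, and a proof $\pi$ of $\sigma_1,\ldots,\sigma_m,\Gamma \vdash \Delta$ of size $n \geq 2$. The terms $f_i(\vec{x})$ are counted among the terms of $\pi$.

Let $\cP$ be the set of positions of all the terms and subterms of $\pi$. It is closed under prefixes and suffixes. Let $p$ be its cardinality and $d$ the greatest length of its elements. Then $d < p$, and $p = O(n^2)$ because a position is determined by two symbol occurrences. Let $d_0$ be the greatest depth of a term in $A_1,\ldots,A_m$.

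\begin{definition}[Short proof]
A proof is \emph{short} if it is Skolem-free, uses only symbols of $\pi$, has size $n^{O(p)}$, and its terms have depth at most $d+d_0$. The implied constants are absolute.
\end{definition}

Let $B_i(\vec{x},\vec{z},y)$ be obtained from $(\ex y~A_i) \Ra A_i$ by replacing each term $f_j(x_1,\ldots,x_{k_j})$ by a new variable $z_j$. This proposition is Skolem-free, and $\ex y~B_i$ is proved by cases on its antecedent.

We need to store truth values in variables. Fix an index $i_0$ and fresh variables $\vec{a}, c_0, c_1$, and write $\beta(v)$ for $B_{i_0}(\vec{a},v)$. For the moment, all sequents have the implicit hypotheses $\beta(c_1)$ and $\neg\beta(c_0)$. They will be removed in the proof of Theorem \ref{flat}. Under these hypotheses, $\ex v~(\beta(v) \Lra F)$ is proved by cases, for any $F$ in which $v$ is not free.

As there is no equality, we use approximations of Leibniz equality.

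\begin{definition}[Indiscernibility]
A \emph{test} is one of the propositions $B_i$, or a proposition $P(x_1,\ldots,x_k)$ where $P$ is a predicate symbol of $\pi$. The \emph{context} of depth $0$ is the hole. A context of depth $l+1$ has the form $C[g(z_1,\ldots,[\,],\ldots,z_k)]$, where $C$ has depth $l$, $g$ is an ordinary function symbol of $\pi$, and the other arguments of $g$ are fresh variables. For $l \leq d$, the proposition $u \sim_l v$ is the conjunction of all the propositions
$$\fa \vec{z}~((C[u]/x)Q \Lra (C[v]/x)Q)$$
where $Q$ is a test, $x$ is a free variable of $Q$, $C$ is a context of depth at most $l$, and $\vec{z}$ lists the other free variables of $Q$ and the variables of $C$, chosen not to occur in $u$ or $v$.
\end{definition}

\begin{proposition}
\label{leibniz}
The following have short proofs, for Skolem-free terms built with the symbols of $\pi$ and having at most $p$ symbols.
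\begin{enumerate}
\item Reflexivity, symmetry and transitivity of $\sim_l$, and $u \sim_l v \Ra u \sim_{l'} v$ for $l' \leq l$, on terms of depth at most $d-l$.
\item $(\bigwedge_j u_j \sim_{l+1} v_j) \Ra g(\vec{u}) \sim_l g(\vec{v})$, for $g$ ordinary and $u_j, v_j$ of depth at most $d-l-1$.
\item $(\bigwedge_j u_j \sim_0 v_j) \Ra (Q(\vec{u}) \Lra Q(\vec{v}))$, for $Q$ a test and $u_j,v_j$ of depth at most $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are $n^{O(d+1)}$ conjuncts. The first item is proved conjunct by conjunct. For the two others, we replace the arguments one at a time, instantiating the variables $\vec{z}$ with the remaining arguments. In all cases, only terms of depth at most $d$ are substituted in a test, so the depth is at most $d+d_0$. \qed
\end{proof}

\begin{definition}[Admissible terms]
A term built with the function symbols of $\pi$ is \emph{admissible} if all its positions are in $\cP$. We write $T(X)$ for the set of admissible terms whose variables are in $X$. For a set $D$ of admissible terms and $w \in \cP$, we let
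$$D_w = \{t \in D \mid ww' \in \cP \mbox{ for all } w' \in \Pos(t)\}$$
The \emph{predecessors} of $h(t_1,\ldots,t_k)$ are $t_1,\ldots,t_k$ and, when $h = f_i$, the terms $f_j(t_1,\ldots,t_{k_j})$ such that $f_j$ occurs in $A_i$. A set is \emph{closed} if it contains the predecessors of its elements.
\end{definition}

The predecessor relation is well founded, and $T(X)$ is closed. We have $D_\epsilon = D$ and $D_{jw} \subseteq D_w$. Terms of $D_w$ have depth at most $d-|w|$. If $D$ is closed and $h(\vec{t}) \in D_w$, then $t_j \in D_{wj}$ for all $j$. Conversely,
\begin{equation}
\label{apply}
\mbox{if $w \in \cP$ and $t_j \in T(X)_{wj}$ for all $j$, then $h(\vec{t}) \in T(X)_w$.}
\end{equation}
All our sets $X$ will have $O(n)$ elements. Then $T(X)$ has $n^{O(p)}$ elements, because a term is determined by giving a symbol, a variable, or nothing at each position of $\cP$.

\begin{definition}[Table]
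The \emph{label} $t^\circ$ of an admissible term is the Skolem-free term defined as follows:
\begin{itemize}
\item $x^\circ = x$,
\item $g(t_1,\ldots,t_k)^\circ = g(t_1^\circ,\ldots,t_k^\circ)$ if $g$ is ordinary,
\item $f_i(\vec{t})^\circ$ is a new variable, indexed by the term $f_i(\vec{t})$.
\end{itemize}
For $t,t' \in D_w$, we write $t \approx_w t'$ for $\beta(v_{w,t,t'})$, where $v_{w,t,t'}$ is another new variable. For a closed set $D$, we let $\var(D)$ be the set of these variables and of the variables in the labels of the terms of $D$. The proposition $\Tab(D)$ is the conjunction of all the instances of the following:
\begin{enumerate}
\item[(T1)] $\approx_w$ is an equivalence relation on $D_w$,
\item[(T2)] $t \approx_{jw} t' \Ra t \approx_w t'$, for $t,t' \in D_{jw}$,
\item[(T3)] $(\bigwedge_j t_j \approx_{wj} t'_j) \Ra h(\vec{t}) \approx_w h(\vec{t'})$, for $h(\vec{t}), h(\vec{t'}) \in D_w$,
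\item[(T4)] $t \approx_w t' \Ra t^\circ \sim_{|w|} t'^\circ$, for $t,t' \in D_w$,
\item[(T5)] $(\bigwedge_j t_j \approx_j t'_j) \Ra f_i(\vec{t})^\circ \sim_d f_i(\vec{t'})^\circ$, for $f_i(\vec{t}), f_i(\vec{t'}) \in D$,
\item[(T6)] $B_i(\vec{t}^{\,\circ}, \vec{s}^{\,\circ}, f_i(\vec{t})^\circ)$, for $f_i(\vec{t}) \in D$, where $s_j = f_j(t_1,\ldots,t_{k_j})$.
\end{enumerate}
We write $\Tab_X$ and $\var_X$ for $\Tab(T(X))$ and $\var(T(X))$.
\end{definition}

The proposition $\Tab(D)$ has size $n^{O(p)}$. If $D \subseteq D'$, its conjuncts are among those of $\Tab(D')$. We ignore the order of conjuncts and of quantifiers in a block, as changing it has a short proof.

Notice that two Skolem terms may have unrelated labels even when their arguments have the same labels. It is in this sense that tables describe intensional functions.

\begin{proposition}[Adding terms]
\label{addterm}
Let $D \subseteq D' \subseteq T(X)$ be closed sets containing the same variables, and let $\vec{v}$ list $\var(D') \setminus \var(D)$. Then $\Tab(D) \vdash \ex \vec{v}~\Tab(D')$ has a short proof.
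\end{proposition}

\begin{proof}
We add the terms one at a time, each after its predecessors. So let $D' = D \cup \{u\}$, with $u = h(\vec{t}) \notin D$. As $D$ is closed, $u$ is not an argument of any term of $D'$.

When $u \in D'_w$, call \emph{$w$-twin} a term $h(\vec{t'}) \in D_w$ such that $t_j \approx_{wj} t'_j$ for all $j$. By (T1) and (T3), any two $w$-twins are related by $\approx_w$. We put $u$ in their class if there is a $w$-twin, and in a class of its own otherwise. This gives (T1). It also gives (T3), whose only new instances, besides reflexivity, compare $u$ with a twin. By (T2) for $D$, a $jw$-twin is a $w$-twin, and this gives (T2) for $D'$.

Suppose that $h$ is ordinary. If $u'$ is a $w$-twin, then $u^\circ \sim_{|w|} u'^\circ$, by (T4) for the arguments and Proposition \ref{leibniz}(2). Condition (T4) follows by transitivity, and (T5) and (T6) have no new instances.

Suppose that $h = f_i$. We must choose the value of the variable $u^\circ$. If there is no $\epsilon$-twin, we take a witness of $\ex y~B_i(\vec{t}^{\,\circ},\vec{s}^{\,\circ},y)$. If $u' = f_i(\vec{t'})$ is an $\epsilon$-twin, we take $u'^\circ$. In this case, corresponding predecessors of $u$ and $u'$ have labels related by $\sim_0$, by (T4) and (T5). Hence (T6) for $u$ follows from (T6) for $u'$ by Proposition \ref{leibniz}(3). In both cases, $u^\circ \sim_d u''^\circ$ for every $\epsilon$-twin $u''$, by (T1) and (T5) for $D$. This is (T5) for $D'$. As every $w$-twin is an $\epsilon$-twin, (T4) follows by transitivity.

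This argument is a short proof. The new truth values are given by explicit disjunctions over the possible twins. Each conjunct of $\Tab(D')$ is derived from $\Tab(D)$ and from instances of Proposition \ref{leibniz} by a propositional case analysis on at most two twins, and there are $n^{O(p)}$ cases. Outside Proposition \ref{leibniz}, quantifiers are instantiated with variables only. \qed
\end{proof}

\begin{proposition}[Adding a variable]
\label{addvar}
Let $x \notin X$, and let $x,\vec{v}$ list $\var_{X \cup \{x\}} \setminus \var_X$. For $t \in T(X)$, let $H_{x,t}$ be the conjunction of the propositions $x \approx_w t$ such that $t \in T(X)_w$. The following have short proofs:
\begin{enumerate}
\item $\Tab_X \vdash \fa x~\ex \vec{v}~\Tab_{X \cup \{x\}}$,
\item $\Tab_X \vdash \ex x~\ex \vec{v}~(\Tab_{X \cup \{x\}} \wedge H_{x,t})$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{addterm}, it suffices to extend the table to the closed set $T(X) \cup \{x\}$. Only (T1), (T2) and (T4) have new instances. For the first item, we put $x$ in a class of its own for every $w$.

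For the second, let $l$ be $d$ minus the depth of $t$. We first prove $\ex x~(x \sim_l t^\circ)$, by reflexivity, and take such an $x$. This detour keeps the depth below $d+d_0+1$. We put $x$ in the class of $t$ when $t \in T(X)_w$, and in a class of its own otherwise. Condition (T2) holds because $T(X)_{jw} \subseteq T(X)_w$. Condition (T4) holds because $t \in T(X)_w$ implies $|w| \leq l$. \qed
\end{proof}

\begin{proposition}[Amalgamation]
\label{amalgam}
Let $\vec{v}$ list $\var_{X \cup Y} \setminus (\var_X \cup \var_Y)$. Then $\Tab_X, \Tab_Y \vdash \ex \vec{v}~\Tab_{X \cup Y}$ has a short proof.
\end{proposition}

\begin{proof}
Let $Z = X \cap Y$. The two tables share exactly the variables of $\var_Z$. By Proposition \ref{addterm}, it suffices to define a table on the closed set $T(X) \cup T(Y)$. For $t \in T(X)_w$ and $t' \in T(Y)_w$, we let $t \approx_w t'$, and $t' \approx_w t$, hold when there is $c \in T(Z)_w$ such that $t \approx_w c$ and $c \approx_w t'$. This agrees with the given relations when $t$ or $t'$ is in $T(Z)$.

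The result is an equivalence relation, because the two given relations coincide on $T(Z)_w$. Conditions (T2) and (T4) are obtained by going through $c$, and (T6) has no new instance.

For (T3), let $h(\vec{t}) \in T(X)_w$ and $h(\vec{t'}) \in T(Y)_w$, with $t_j \approx_{wj} t'_j$ for all $j$. Choose $c_j \in T(Z)_{wj}$ such that $t_j \approx_{wj} c_j \approx_{wj} t'_j$. By (\ref{apply}), the term $h(\vec{c})$ is in $T(Z)_w$. Condition (T3) in the two tables gives $h(\vec{t}) \approx_w h(\vec{c}) \approx_w h(\vec{t'})$. The same argument, with $w = \epsilon$, gives (T5).

Each verification is a propositional case analysis on a bounded number of admissible terms, a tuple $\vec{c}$ counting as the single term $h(\vec{c})$. Hence the proof is short. \qed
\end{proof}

\section{Elimination of Skolem symbols}

We now translate $\pi$ by replacing each quantifier with a quantifier over extensions of a table. All the propositions to be translated have size $O(n)$ and contain only admissible terms.

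\begin{definition}[Translation]
For $x \notin X$, let $\vec{v}$ list $\var_{X \cup \{x\}} \setminus \var_X$, and write
$$\fa^x_X F = \fa \vec{v}~(\Tab_{X \cup \{x\}} \Ra F) \qquad \ex^x_X F = \ex \vec{v}~(\Tab_{X \cup \{x\}} \wedge F)$$
The translation $A^*$ is defined as follows:
\begin{itemize}
\item $P(t_1,\ldots,t_k)^* = P(t_1^\circ,\ldots,t_k^\circ)$,
\item the translation commutes with $\Ra$, $\wedge$, $\vee$ and $\bot$,
\item $(\fa x~A)^* = \fa^x_Y A^*$ and $(\ex x~A)^* = \ex^x_Y A^*$, where $Y = FV(A) \setminus \{x\}$.
\end{itemize}
\end{definition}

The proposition $A^*$ is Skolem-free and has size $n^{O(p)}$. Its free variables, apart from $\vec{a}$, are in $\var_{FV(A)}$. Renaming a bound variable of $A$ only renames bound variables of $A^*$.

\begin{proposition}
\label{widen}
Let $X$ contain the free variables of $\fa x~A$, with $x \notin X$. Then $\Tab_X \vdash (\fa x~A)^* \Lra \fa^x_X A^*$ and $\Tab_X \vdash (\ex x~A)^* \Lra \ex^x_X A^*$ have short proofs.
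\end{proposition}

\begin{proof}
Let $Y = FV(A) \setminus \{x\}$. A table on $X \cup \{x\}$ restricts to one on $Y \cup \{x\}$. Conversely, by Proposition \ref{amalgam}, the given table on $X$ and a table on $Y \cup \{x\}$ have a common extension to $X \cup \{x\}$. The variables added by this extension are not free in $A^*$. \qed
\end{proof}

\begin{proposition}
\label{subst}
Let $t \in T(X)$, $x \notin X$ and $FV(A) \subseteq X \cup \{x\}$, and assume that the terms of $(t/x)A$ are admissible. Then
$$\Tab_{X \cup \{x\}}, H_{x,t} \vdash A^* \Lra ((t/x)A)^*$$
has a short proof.
\end{proposition}

\begin{proof}
We first derive $u \approx_w (t/x)u$, for every term $u$ and position $w$ such that $(t/x)u \in T(X)_w$. This is an induction on $u$. We use $H_{x,t}$ if $u = x$, reflexivity if $u$ is another variable, and (T3) otherwise.

We then reason by induction on $A$. For an atomic proposition, we take $w = \epsilon$ and apply (T4) and Proposition \ref{leibniz}(3). The case of connectives is immediate. If $A = \fa y~B$, with $y$ fresh, Proposition \ref{widen} shows that the two sides are equivalent to $\fa^y_{X \cup \{x\}} B^*$ and $\fa^y_{X \cup \{x\}} ((t/x)B)^*$. We apply the induction hypothesis with $X \cup \{y\}$. The case of $\ex$ is the same. \qed
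\end{proof}

\begin{proposition}
\label{faithful}
Assume that no term of $A$ headed by a Skolem symbol contains a variable bound in $A$. Let $A^\circ$ be obtained by replacing the arguments of the predicate symbols of $A$ by their labels. Then $\Tab_{FV(A)} \vdash A^* \Lra A^\circ$ has a short proof.
\end{proposition}

\begin{proof}
By induction on $A$. If $A = \fa x~B$ and $Y = FV(A)$, the induction hypothesis shows that $A^*$ is equivalent to $\fa^x_Y B^\circ$. Among the variables bound by $\fa^x_Y$, only $x$ can occur in $B^\circ$. By Proposition \ref{addvar}(1), this proposition is therefore equivalent to $\fa x~B^\circ$. The case of $\ex$ is the same, and the others are immediate. \qed
\end{proof}

\begin{theorem}[Flat sequences]
\label{flat}
Let $\sigma_1,\ldots,\sigma_m$ be a flat Skolem sequence and $\Gamma \vdash \Delta$ a Skolem-free sequent. If $\sigma_1,\ldots,\sigma_m,\Gamma \vdash \Delta$ has a proof $\pi$ of size $n$, then $\Gamma \vdash \Delta$ has a Skolem-free proof of size $2^{O(n^2 \log n)}$.

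More precisely, with $p$, $d$ and $d_0$ as above, it has a Skolem-free proof of size $n^{O(p)}$ that uses only symbols of $\pi$ and terms of depth at most $d+d_0$.
\end{theorem}

\begin{proof}
Let $X$ be the set of all free variables, eigenvariables and variables of witnesses in $\pi$. For each sequent $\Gamma' \vdash \Delta'$ of $\pi$, we derive $\Tab_X, \Gamma'^* \vdash \Delta'^*$. The axiom, the cut, and the structural and propositional rules are translated by themselves.

For $\fa$-right with eigenvariable $x$, the premise gives $\Tab_X, \Gamma'^* \vdash A^*, \Delta'^*$. No variable of $\var_X \setminus \var_{X \setminus \{x\}}$ is free in $\Gamma'^*$ or $\Delta'^*$. Hence
$$\Gamma'^* \vdash \fa^x_{X \setminus \{x\}} A^*, \Delta'^*$$
and we conclude with Proposition \ref{widen}.

For $\fa$-left, we need $\Tab_X, (\fa x~A)^* \vdash ((t/x)A)^*$, where we may take $x \notin X$. Proposition \ref{addvar}(2) extends the table so that $H_{x,t}$ holds. Proposition \ref{widen} then gives $A^*$, and Proposition \ref{subst} gives $((t/x)A)^*$, in which the new variables are not free. The rules for $\ex$ are dual.

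We thus reach $\Tab_X, \sigma_1^*,\ldots,\sigma_m^*,\Gamma^* \vdash \Delta^*$. Write $\sigma_i = \fa \vec{x}~M$. Proposition \ref{faithful} applies to $M$, and $M^\circ$ is the instance of (T6) for $f_i(\vec{x})$. Hence $\Tab_{\{\vec{x}\}} \vdash M^*$, and the translated $\fa$-right rule gives $\Tab_\emptyset \vdash \sigma_i^*$. Proposition \ref{faithful} also applies to the propositions of $\Gamma$ and $\Delta$, for which $A^\circ = A$. So we have $\Tab_X, \Gamma \vdash \Delta$. Proposition \ref{addterm}, starting from the empty set, and Proposition \ref{addvar}(1) prove that a table exists for any values of the variables of $X$. This removes $\Tab_X$.

It remains to remove the hypotheses $\beta(c_1)$ and $\neg\beta(c_0)$. As $\ex v~\beta(v)$ is provable, we get $\Gamma \vdash \beta(c_0), \Delta$, hence $\Gamma \vdash \widehat{B}_{i_0}, \Delta$, where $\widehat{B}_{i_0}$ is the universal closure of $B_{i_0}$. This holds for every $i_0$. On the other hand, replace in $\pi$ every maximal term headed by a Skolem symbol by one fresh variable. This operation commutes with substitution, so the result is a proof, and it turns $\sigma_i$ into a consequence of $\widehat{B}_i$. Hence $\widehat{B}_1,\ldots,\widehat{B}_m,\Gamma \vdash \Delta$ has a short proof, and we conclude with $m$ cuts.

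We have used $n^{O(p)}$ lemmas, each with a short derivation from the previous ones. The whole proof is therefore short. \qed
\end{proof}

\begin{corollary}
If $sk(F) \vdash \bot$ has a proof of size $n$, with cuts, then $F \vdash \bot$ has a proof of size exponential in $n$ and the size of $F$. Moreover, in Theorem \ref{flat}, the cost is polynomial for proofs whose function symbols have bounded arity and whose terms have bounded depth.
\end{corollary}

\begin{proof}
The first statement follows from Example \ref{structural}. In the second, $p$ is bounded. \qed
\end{proof}

Applying an exponential bound once for each symbol of a general sequence would give a tower of exponentials. But the exponent in Theorem \ref{flat} is controlled by the depth of terms, and this depth only grows additively.

\begin{theorem}[Arbitrary sequences]
\label{nested}
Let $\sigma_1,\ldots,\sigma_m$ be any Skolem sequence and $\Gamma \vdash \Delta$ a Skolem-free sequent. If $\sigma_1,\ldots,\sigma_m,\Gamma \vdash \Delta$ has a proof of size $n$, then $\Gamma \vdash \Delta$ has a Skolem-free proof of size $2^{2^{O(n^3 \log n)}}$.
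\end{theorem}

\begin{proof}
We eliminate $f_m,\ldots,f_1$ in this order. To eliminate $f_i$, we apply Theorem \ref{flat} to the flat sequence $\sigma_i$ alone. We regard $f_1,\ldots,f_{i-1}$ as ordinary symbols, and $\sigma_1,\ldots,\sigma_{i-1}$, which do not contain $f_i$, as part of $\Gamma$.

There are at most $n$ steps. The propositions $A_i$ do not change, so each step increases the depth of terms by at most $n$. All depths are thus at most $2n^2$. No new symbol appears, so all arities are at most $n$, and the number of positions never exceeds $P = (n+1)^{2n^2}$. Each step multiplies the logarithm of the size by at most $cP$, for an absolute constant $c$. The logarithm of the final size is at most $(cP)^n \log n = 2^{O(n^3 \log n)}$. \qed
\end{proof}

\section{Binders}
\label{binders}

In Binding logic, function and predicate symbols may bind variables in their arguments, as in $\Lambda x~t$. The rules are unchanged, and substitution avoids captures. The translation into predicate logic given in \cite{DHK} works modulo a rewrite system whose rules mention every function symbol, including the Skolem symbols. We use instead the matrices of the $\varepsilon$-calculus \cite{HB,MZ}, which require no axiom.

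\begin{definition}[Matrix]
Let $e$ be an atomic proposition, or a term that is not a variable. A \emph{parameter} of $e$ is a maximal occurrence of a proper subterm that has no free variable bound above it in $e$. The \emph{matrix} $M$ of $e$ is obtained by replacing its parameters $t_1,\ldots,t_k$, from left to right, by distinct variables $x_1,\ldots,x_k$. It is considered up to renaming of variables. To each matrix we associate a symbol $F_M$ of arity $k$ that binds no variable, and we let
$$e^\flat = F_M(t_1^\flat,\ldots,t_k^\flat) \qquad F_M(u_1,\ldots,u_k)^\sharp = (u_1^\sharp/x_1,\ldots,u_k^\sharp/x_k)M$$
Both maps fix variables and commute with connectives and quantifiers.
\end{definition}

For instance, the term $\Lambda z~g(z,f(x))$ has the parameter $f(x)$ and the matrix $\Lambda z~g(z,x_1)$. If the head of $e$ binds no variable, the parameters are its arguments, and we identify $F_M$ with this head.

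\begin{proposition}
\label{matrix}
The maps $\flat$ and $\sharp$ preserve free variables, commute with substitution, and map proofs to proofs. Moreover $(e^\flat)^\sharp = e$.
\end{proposition}

\begin{proof}
Every free occurrence of a variable in $e$ lies in a parameter. As substitution avoids captures, it acts on the parameters and leaves the matrix unchanged. The claims on terms and propositions follow by induction. They imply that each instance of a rule is mapped to an instance of the same rule. \qed
\end{proof}

\begin{theorem}[Skolem theorem for Binding logic]
\label{binding}
The bounds $2^{O(n^2 \log n)}$ and $2^{2^{O(n^3 \log n)}}$ of Theorems \ref{flat} and \ref{nested} hold in Binding logic, for Skolem symbols that bind no variable.
\end{theorem}

\begin{proof}
The map $\flat$ does not increase the size. By Proposition \ref{matrix}, it maps a Skolem sequence to a Skolem sequence, the symbols $F_M$ other than $f_1,\ldots,f_m$ being ordinary. It preserves flatness, as the terms $f_j(x_1,\ldots,x_{k_j})$ are translated by themselves. We eliminate the Skolem symbols and apply $\sharp$. Each variable $x_j$ occurs once in a matrix, so this multiplies the size by at most $n$. We get a proof of $\Gamma \vdash \Delta$. Skolem symbols that were hidden in matrices may reappear in it, and we replace the terms that they head by a fresh variable. \qed
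\end{proof}

\begin{remark}
The sequent $\Gamma \vdash \Delta$ may contain instances of any axiom scheme, such as the extensionality scheme of \cite{DHK}. As in predicate logic, these instances must be Skolem-free.
\end{remark}

Hilbert's $\varepsilon$ binds a variable in a proposition. The \emph{$\varepsilon$-calculus} extends predicate logic with the terms $\varepsilon y~A$ and the initial sequents
$$\vdash (t/y)A \Ra ((\varepsilon y~A)/y)A$$
No $\varepsilon$-equality axiom is assumed (see \cite{MM} for these axioms). The definition of matrices and the proof of Proposition \ref{matrix} apply unchanged to $\varepsilon$-terms, the variables bound by quantifiers inside such a term being treated as the other bound variables.

\begin{theorem}[Second $\varepsilon$-theorem]
\label{epsilon}
If an $\varepsilon$-free sequent has a proof of size $n$ in the $\varepsilon$-calculus, then it has a proof of size $2^{2^{n^{O(1)}}}$ in predicate logic.
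\end{theorem}

\begin{proof}
The $\varepsilon$-subterms of the proof have at most $n$ matrices $M = \varepsilon y~A_M$, each of size at most $n$. To each we associate the axiom
$$\fa \vec{x}~((\ex y~A_M^\flat) \Ra (F_M(\vec{x})/y)A_M^\flat)$$
The $\varepsilon$-subterms of $A_M$ have matrices that belong to the same list and are smaller than $M$. Ordered by size of the matrix, these axioms therefore form a Skolem sequence. The map $\flat$ sends each new initial sequent to an immediate consequence of an instance of one of them. We obtain a proof of size $n^{O(1)}$ from this sequence, and apply Theorem \ref{nested}. \qed
\end{proof}

\section{Local models}

We now want to show that Theorems \ref{flat} and \ref{nested} are optimal. In this section, we define a contradictory theory and show that all its refutations are long. Its numbers stand for the edges and the square faces of a cubical complex. Above each edge there are \emph{socks}, so named after Russell's example. The predicate $R$ gives a bit to a face when socks have been chosen above its edges, and the theory says that every cube then has an odd sum.

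\begin{definition}[The theory $\Gamma_k$]
The language has function symbols written $0$, $x+1$, $x+2^y$, $\langle x,y \rangle$ and $\partial_1(x),\ldots,\partial_4(x)$, and predicate symbols $=$, $<$, $\Bit$, $\Cube$, $S$, $\equiv$ and $R$. We write $1$ for $0+1$, $2^y$ for $0+2^y$, and $\underline{k}$ for the $k$-th numeral. Let $t_k = 2^{2^{\underline{k}}}$. The theory $\Gamma_k$ consists of the universal closures of the following propositions, where $i,i'$ range from $1$ to $6$ and $l,l'$ from $1$ to $4$.
\begin{enumerate}
\item The relation $=$ is an equivalence compatible with the function symbols, $<$ and $\Bit$. The relation $\equiv$ is an equivalence compatible with $R$.
\item $\neg\, 0 = 1$, \quad $\neg\, x < 0$, \quad $x < y+1 \Ra (x < y \vee x = y)$,\\
$x + 2^0 = x+1$, \quad $x + 2^{y+1} = (x + 2^y) + 2^y$.
\item $\ex c'~\fa q~(\Bit(c',q) \Lra (\Bit(c,q) \vee q = x))$,\\
$\ex c'~\fa q~(\Bit(c',q) \Lra (\Bit(c,q) \wedge \neg\, q = x))$.
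\item $\langle x,y \rangle = \langle x',y' \rangle \Ra (x = x' \wedge y = y')$, \quad $x < 2^{2^0} \Ra (x = 0 \vee x = 1)$,\\
$x < 2^{2^{y+1}} \Ra \ex u~\ex v~(u < 2^{2^y} \wedge v < 2^{2^y} \wedge x = \langle u,v \rangle)$.
\item $\Cube(q_1,\ldots,q_6) \Ra \bigwedge_{i,l} (q_i < t_k \wedge \partial_l(q_i) < t_k)$.
\item There exist $q_1,\ldots,q_6$ such that $\Cube(q_1,\ldots,q_6)$ and an even number of the propositions $\Bit(c,q_i)$ hold.
\item $\ex y~(S(y) \wedge y = x)$.
\item Suppose that $\Cube(q_1,\ldots,q_6)$, that $S(a_{il})$ and $a_{il} = \partial_l(q_i)$ for all $i,l$, and that $a_{il} = a_{i'l'} \Ra a_{il} \equiv a_{i'l'}$ for all $i,l,i',l'$. Then an odd number of the six propositions $R(a_{i1},\ldots,a_{i4})$ hold.
\end{enumerate}
\end{definition}

This theory has size $O(k)$. Let $k \geq 4$ and $L = 2^{2^{k-2}}+1$. This number is odd, and $3L^3 \leq 2^{2^k}$. Let $\mathbb{T}$ be the product of three cycles of length $L$. This cubical complex has $3L^3$ edges, $3L^3$ faces and $L^3$ cubes. We number the edges, and also the faces, from $0$ to $3L^3-1$.

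In $\Nat$, we give $0$, $x+1$, $x+2^y$, $=$ and $<$ their usual meaning. The number $\langle x,y \rangle$ interleaves the binary digits of $x$ and $y$, and $\Bit(c,q)$ says that the $q$-th digit of $c$ is $1$. The numbers $\partial_1(q),\ldots,\partial_4(q)$ are the edges of the face $q$, and are $0$ if $q$ is not a face. The predicate $\Cube$ holds of the lists of the six faces of a cube. The arithmetical axioms of items 1 to 5 are true. So is item 6: each face lies in two cubes, so the number of cubes with an odd sum is even, while $L^3$ is odd.

Let $U$ be the disjoint union of $\Nat$ and of the set of socks $\Nat \times \Ft$. Let $\nu$ map both $i$ and $(i,b)$ to $i$. We interpret the symbols above in $U$ by applying $\nu$ to the arguments and computing in $\Nat$. In particular, function symbols return numbers. We interpret $S$ as the set of socks and $\equiv$ as the identity of $U$. Symbols outside the language are interpreted as $0$ or as false. All the axioms that do not contain $R$ are true in $U$. The symbol $R$ will only be interpreted locally.

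A \emph{$j$-cochain} on a subcomplex of $\mathbb{T}$ is a function from its $j$-dimensional cells to $\Ft$. Its coboundary $\delta c$ maps a cell of dimension $j+1$ to the sum of the values of $c$ on its facets. We have $\delta\delta = 0$.

\begin{definition}[Hull]
Let $E$ be a set of fewer than $L$ edges. Its \emph{hull} is $G_1 \times G_2 \times G_3$, where $G_i$ is the union of the projections on the $i$-th cycle of the edges of $E$, endpoints included.
\end{definition}

Each $G_i$ has fewer than $L$ edges, so it is a disjoint union of paths, possibly reduced to a vertex. A hull is thus a disjoint union of boxes, which are contractible. Therefore
\begin{equation}
\label{exact}
\mbox{on a hull, if $c$ is a $j$-cochain, $j \geq 1$ and $\delta c = 0$, then $c$ is a coboundary.}
\end{equation}
A face or a cube whose edges are all in $E$ lies in the hull of $E$.

\begin{definition}[State]
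Let $X$ be a set of fewer than $L$ variables. For $\alpha : X \to U$, let $H(\alpha)$ be the hull of the set of edges $i$ such that some $\alpha(x)$ is a sock $(i,b)$. A \emph{state} over $X$ is a pair $(\alpha,r)$, where $r$ is a $2$-cochain on $H(\alpha)$ such that $\delta r = 1$ on every cube of $H(\alpha)$. Its restriction to $Y \subseteq X$ is obtained by restricting $\alpha$ to $Y$ and $r$ to the corresponding hull.

A $1$-cochain $\gamma$ on $\mathbb{T}$ acts on states. It replaces each sock $(i,b)$ above an edge by $(i,b+\gamma(i))$, and $r$ by $r + \delta\gamma$.
\end{definition}

\begin{proposition}
\label{extend}
Let $\rho$ be a state over $X$, with $x \notin X$ and $|X|+1 < L$.
\begin{enumerate}
\item The state $\rho$ extends to a state over $X \cup \{x\}$ giving $x$ any prescribed value.
\item Let $Y \subseteq X$, and let $\rho'$ be a state over $Y \cup \{x\}$ with the same restriction to $Y$ as $\rho$. Then there are a $1$-cochain $\gamma$ and an extension of $\rho$ to $X \cup \{x\}$ whose restriction to $Y \cup \{x\}$ is $\gamma \cdot \rho'$.
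\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho = (\alpha,r)$. For the first item, by (\ref{exact}) with $j = 3$, there is $r_0$ on the new hull such that $\delta r_0 = 1$. On $H(\alpha)$ we have $\delta(r+r_0) = 0$, so $r + r_0 = \delta\gamma$ for some $\gamma$. We extend $\gamma$ by $0$ and take $r_0 + \delta\gamma$.

For the second item, let $\rho' = (\alpha',r')$, and extend $\rho$ to $(\alpha'',r'')$ with $\alpha''(x) = \alpha'(x)$. On $H(\alpha')$ we have $\delta(r''+r') = 0$, so $r''+r' = \delta\gamma$ for some $\gamma$. On the hull $H_Y$ of the common restriction, $r''$ and $r'$ agree, so $\delta\gamma = 0$ there. By (\ref{exact}) with $j = 1$, we have $\gamma = \delta\eta$ on $H_Y$. We extend $\eta$ by $0$ and replace $\gamma$ by $\gamma + \delta\eta$. Now $\gamma$ vanishes on $H_Y$, and $\delta\gamma$ is unchanged. Extend $\gamma$ by $0$ to $\mathbb{T}$. The state $\gamma \cdot \rho'$ agrees with $\alpha''$ on $Y$, and with $r''$ on $H(\alpha')$. It remains to replace $\alpha''(x)$ by $\gamma \cdot \alpha'(x)$, which does not change the hull. \qed
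\end{proof}

\begin{definition}[Satisfaction]
Let $\rho = (\alpha,r)$ be a state over $X$. Let $A$ have its free variables in $X$, and a quantifier depth smaller than $L - |X|$. The relation $\rho \models A$ is defined as follows:
\begin{itemize}
\item terms, and atomic propositions not headed by $R$, are evaluated in $U$ under $\alpha$,
\item $R(u_1,\ldots,u_4)$ holds if there is a face $q$ such that each $u_l$ denotes a sock $(\partial_l(q),b_l)$, and $r(q) + b_1 + \cdots + b_4 = 1$,
\item connectives have their usual meaning,
\item for $x \notin X$, $\ex x~A$ (resp. $\fa x~A$) holds if $A$ holds in some (resp. every) extension of $\rho$ to $X \cup \{x\}$.
\end{itemize}
\end{definition}

In the second clause, the terms $u_l$ are variables, as they denote socks. The face $q$ is determined by its edges and lies in $H(\alpha)$.

\begin{proposition}
\label{local}
Whenever both sides are defined, the following hold.
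\begin{enumerate}
\item $\rho \models A$ if and only if $\gamma \cdot \rho \models A$.
\item $\rho \models A$ if and only if the restriction of $\rho$ to $Y$ satisfies $A$.
\item $\rho \models (t/x)A$ if and only if $\rho^t \models A$, where $\rho^t$ extends $\rho$ by giving $x$ the value of $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each item is an induction on $A$. For the first, the action is bijective, commutes with restriction, and preserves $\nu$, $S$, $\equiv$ and the sum $r(q) + b_1 + \cdots + b_4$.

For the second, consider $\ex x~B$. A witnessing extension of $\rho$ restricts to a witnessing extension of the restriction. The converse follows from Proposition \ref{extend}(2) and the first item. The case of $\fa$ is dual.

For the third, the value of $t$ is a number or the value of a variable, so $\rho^t$ has the same hull as $\rho$ and is uniquely determined. The extensions of $\rho^t$ to a new variable are exactly the states $\tau^t$, where $\tau$ is an extension of $\rho$ to this variable. \qed
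\end{proof}

\begin{proposition}
\label{long}
For $k \geq 4$, every proof of $\Gamma_k \vdash \bot$ has size greater than $2^{2^{k-2}}$.
\end{proposition}

\begin{proof}
Consider a proof of size smaller than $L$, and let $X$ be the set of its free variables, eigenvariables and variables of witnesses. Satisfaction of its propositions is defined in all states over $X$. We show by induction that each of its sequents is true in all these states.

The propositional and structural rules, the axiom and the cut are sound in each state. The rules $\fa$-left and $\ex$-right are sound by Proposition \ref{local}(3). Consider $\fa$-right, with eigenvariable $x$, and a state $\rho$ that falsifies the context of the rule. By Proposition \ref{local}(2), so does every state over $X$ that has the same restriction to $X \setminus \{x\}$. By the premise, all these states satisfy $A$. Hence this restriction, and $\rho$ itself, satisfy $\fa x~A$. The rule $\ex$-left is dual.

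By Proposition \ref{extend}(1), states over $X$ exist, and propositions without $R$ have their usual meaning in $U$. The compatibility of $\equiv$ with $R$ holds in every state. In axiom 8, the hypotheses choose one sock above each edge of a cube, and this cube lies in the hull. Each edge belongs to two faces of the cube, so the six values $r(q_i) + b_{i1} + \cdots + b_{i4}$ add up to the value of $\delta r$ on the cube, which is $1$. Thus every state satisfies $\Gamma_k$. As no state satisfies $\bot$, we have a contradiction. \qed
\end{proof}

\begin{remark}
Parity conditions that are locally but not globally satisfiable go back to Tseitin \cite{Tseitin}, and indistinguishable pairs above edges are used by Cai, F\"urer and Immerman \cite{CFI}. The use of local models to bound the number of variables in proofs is familiar from algebraic logic \cite{HHM}.
\end{remark}

\section{Short proofs}

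Let $f$ be a unary Skolem symbol with the axiom
$$\sigma \;=\; \fa x~((\ex y~(S(y) \wedge y = x)) \Ra (S(f(x)) \wedge f(x) = x))$$
By axiom 7, $f(x)$ is a sock above $x$. But this does not select one sock for each number, because $x = x'$ does not imply $f(x) \equiv f(x')$. We shall apply $f$ only to canonical representatives of numbers, which are the complete binary trees of depth $k$ built from $0$, $1$ and $\langle\,,\rangle$. To speak of all these trees at once, we need relations that approximate the identity of terms.

\begin{definition}[Ladder]
A \emph{ladder} is a list of propositions $x \simeq_j x'$, for $0 \leq j \leq k$, together with proofs of the following, from $\Gamma_k$ and a Skolem sequence beginning with $\sigma$:
\begin{itemize}
\item each $\simeq_j$ is an equivalence relation that implies $=$,
\item $x \simeq_0 x' \Ra f(x) \equiv f(x')$,
\item $(x \simeq_{j+1} x' \wedge y \simeq_{j+1} y') \Ra \langle x,y \rangle \simeq_j \langle x',y' \rangle$, for $j < k$.
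\end{itemize}
Its size is the total size of these proofs.
\end{definition}

In the next two proofs there are $O(k)$ steps. Each is an instance of one of finitely many valid implications, in which the propositions defined earlier occur as predicate letters. We fix a proof of each implication and substitute these propositions for the letters. The size of a step is then polynomial in $k$ and in the size of the propositions.

\begin{proposition}
\label{ladder}
There is a ladder of size $2^{O(k)}$ that uses only $\sigma$. There is also a ladder of size $k^{O(1)}$ that uses a Skolem sequence $f,h_0,\ldots,h_{k-1}$.
\end{proposition}

\begin{proof}
In both cases, $x \simeq_0 x'$ is $x = x' \wedge f(x) \equiv f(x')$. For the first ladder, $x \simeq_{j+1} x'$ is
$$x = x' \wedge \fa z~(\langle x,z \rangle \simeq_j \langle x',z \rangle \wedge \langle z,x \rangle \simeq_j \langle z,x' \rangle)$$
This proposition has size $2^{O(j)}$. The first property follows by induction on $j$, and the third by changing one argument at a time.

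For the second ladder, we merge the two occurrences of $\simeq_j$ with a Skolem symbol $h_j(b,x,z)$ for the proposition
$$(b = 0 \Ra y \simeq_j \langle x,z \rangle) \wedge (\neg\, b = 0 \Ra y \simeq_j \langle z,x \rangle)$$
A witness $y$ exists, by cases and reflexivity. Hence $h_j(0,x,z) \simeq_j \langle x,z \rangle$ and $h_j(1,x,z) \simeq_j \langle z,x \rangle$. We define $x \simeq_{j+1} x'$ as
$$x = x' \wedge \fa b~\fa z~(h_j(b,x,z) \simeq_j h_j(b,x',z))$$
This proposition has size $O((j+1)^2)$ and defines an equivalence relation. Taking $b = 0$ and $b = 1$ gives $\langle x,z \rangle \simeq_j \langle x',z \rangle$ and $\langle z,x \rangle \simeq_j \langle z,x' \rangle$, and the third property follows as before. \qed
\end{proof}

\begin{proposition}
\label{refute}
Given a ladder of size $N$, there is a proof of $\bot$, from $\Gamma_k$ and the same Skolem sequence, of size polynomial in $N$ and $k$.
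\end{proposition}

\begin{proof}
We first define the representatives. Let $C_0(x)$ be $x \simeq_k 0 \vee x \simeq_k 1$, and let $C_{j+1}(x)$ be
$$\ex y~\ex z~(x \simeq_{k-j-1} \langle y,z \rangle \wedge \fa v~((v \simeq_{k-j} y \vee v \simeq_{k-j} z) \Ra C_j(v)))$$
As $C_j$ occurs only once, these propositions have polynomial size. This device comes from \cite{FR}. By transitivity, $C_j$ is invariant under $\simeq_{k-j}$, so the last conjunct is equivalent to $C_j(y) \wedge C_j(z)$. We prove, for $j = 0,\ldots,k$ in turn,
$$u < 2^{2^{\underline{j}}} \Ra \ex x~(C_j(x) \wedge x = u)$$
$$(C_j(x) \wedge C_j(x') \wedge x = x') \Ra x \simeq_{k-j} x'$$
The first follows from axioms 4, taking $0$, $1$ or $\langle y,z \rangle$ as the witness. For $j = 0$, the second follows from $\neg\, 0 = 1$. For $j+1$, we have $\langle y,z \rangle = \langle y',z' \rangle$, hence $y = y'$ and $z = z'$. The previous step gives $y \simeq_{k-j} y'$ and $z \simeq_{k-j} z'$, and we conclude with the third property of the ladder.

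Let $\Sel(a)$ be $\ex x~(C_k(x) \wedge x = a \wedge f(x) \equiv a)$. From the case $j = k$, the axiom $\sigma$ and the second property of the ladder, we get
\begin{equation}
\label{selexists}
u < t_k \Ra \ex a~(\Sel(a) \wedge S(a) \wedge a = u)
\end{equation}
\begin{equation}
\label{selunique}
(\Sel(a) \wedge \Sel(a') \wedge a = a') \Ra a \equiv a'
\end{equation}

We now code the bits that the selected socks give to the faces. Define
$$\theta(q) \;=\; \ex a_1 \cdots \ex a_4~\Big(R(a_1,\ldots,a_4) \wedge \bigwedge_l (\Sel(a_l) \wedge a_l = \partial_l(q))\Big)$$
$$I_0(x) \;=\; \ex c~\fa q~(q < x \Ra (\Bit(c,q) \Lra \theta(q)))$$
Both are invariant under $=$. We have $I_0(0)$. We also have $I_0(x) \Ra I_0(x+1)$, by using one of the axioms 3 according to the truth value of $\theta(x)$.

To reach $t_k$, we use Gentzen's jump \cite{Gentzen}, as in the shortening of cuts (see \cite{Pudlak}). For $i = 0,1$, let $I_{i+1}(y)$ be $\fa x~(I_i(x) \Ra I_i(x+2^y))$. By axioms 2, if $I_i$ is invariant under $=$, contains $0$ and is closed under successor, then the same is true of $I_{i+1}$. Moreover $I_{i+1}(y) \Ra I_i(2^y)$. We prove $I_2(\underline{k})$ in $k$ steps, then $I_1(2^{\underline{k}})$, then $I_0(t_k)$.

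Let $c$ be a witness of $I_0(t_k)$. By axiom 6, there is a cube $q_1,\ldots,q_6$ for which an even number of the propositions $\Bit(c,q_i)$ hold. By axiom 5 and (\ref{selexists}), there are selected socks $a_{il}$ with $a_{il} = \partial_l(q_i)$. By (\ref{selunique}) and the compatibility of $\equiv$ with $R$, the proposition $R(a_{i1},\ldots,a_{i4})$ is equivalent to $\theta(q_i)$, hence to $\Bit(c,q_i)$. By (\ref{selunique}) again, the hypotheses of axiom 8 hold, so an odd number of these propositions hold. This is a contradiction. \qed
\end{proof}

\begin{theorem}[Lower bounds]
\label{lower}
For $k \geq 4$, the sequent $\Gamma_k \vdash \bot$ has
\begin{enumerate}
\item no proof of size at most $2^{2^{k-2}}$,
\item a proof of size $2^{O(k)}$ from the single, fixed Skolem axiom $\sigma$,
\item a proof of size $k^{O(1)}$ from a Skolem sequence.
\end{enumerate}
Hence, for some $c>0$, the bounds of Theorems \ref{flat} and \ref{nested} cannot be lowered to $2^{n^c}$ and $2^{2^{n^c}}$ respectively.
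\end{theorem}

\begin{proof}
The first item is Proposition \ref{long}. The two others follow from Propositions \ref{ladder} and \ref{refute}. \qed
\end{proof}

\begin{remark}
Replacing $f(t)$ by $\varepsilon y~(S(y) \wedge y = t)$ in the second item shows that the cost in Theorem \ref{epsilon} is at least exponential. The third item shows that it is doubly exponential if $\varepsilon$-terms may be abbreviated by function symbols.
\end{remark}

\section*{Conclusion}

In predicate logic without built-in equality, the cost of eliminating Skolem symbols is elementary, whereas that of eliminating cuts is not. It is exponential for the symbols introduced by skolemization, and doubly exponential for arbitrary sequences of Skolem axioms. Both bounds are optimal up to a polynomial in the top exponent. The exponential cost comes from large terms, since it is polynomial when arities and depths are bounded. The upper bounds also hold in the presence of binders.

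They rely on reading a Skolem symbol as an intensional function. They allow equality axioms for the ordinary symbols, but they do not apply when such axioms are also assumed for the Skolem symbols, and we make no claim about that version of the problem.

For the $\varepsilon$-calculus with terms written in full, a gap remains between our exponential lower bound and our doubly exponential upper bound. It would also be interesting to have a similar analysis of the constructive Skolem theorem of \cite{DW}, where truth values cannot be stored in variables as we have done here.

\end{document}
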